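\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CPT}{\mathrm{CPT}}
\newcommand{\EPC}{\mathrm{EPC}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\ptime}{\textsc{Ptime}}
\newcommand{\Piso}{P_{\mathrm{iso}}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Lft}{\mathsf{Left}}
\newcommand{\Rgt}{\mathsf{Right}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Eq}{\mathsf{Eq}}
\renewcommand{\phi}{\varphi}
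\renewcommand{\epsilon}{\varepsilon}

\title{Distinguishing graphs with choiceless extension axioms:\\ An exact characterisation of Choiceless Polynomial Time\\ and a tight exponential lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pago showed that graphs which are distinguishable in Choiceless Polynomial Time (CPT) have short non-isomorphism proofs in the degree-$3$ extended polynomial calculus (EPC). We strengthen this to an equivalence. The simulation is possible in a \emph{choiceless} fragment of the calculus, and every short refutation in this fragment, of any constant degree, yields a distinguishing CPT-sentence.

We also prove a tight lower bound, which holds whenever the extension axioms are closed under automorphisms. For a family of $n$-vertex graphs of bounded degree and bounded colour class size, the smallest such refutations of degree $d$ have size $2^{\Theta(n/d)}$, up to polynomial factors. Without symmetry, polynomial size suffices in degree $3$, so Pago's theorem in its original form has no converse. It follows that choiceless computation needs resources $2^{\Theta(n)}$ on these graphs. This is an optimal quantitative form of the recent separation of CPT from $\ptime$.
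\end{abstract}

\section{Introduction and results}

Several logics from finite model theory have exact counterparts in proof complexity. Berkholz and Grohe \cite{BG} matched the Weisfeiler Leman hierarchy with the bounded-degree monomial calculus on the graph isomorphism problem. Gr\"adel, Grohe, Pago and Pakusa \cite{GGPP} obtained such correspondences for fixed-point logics in general. For \emph{Choiceless Polynomial Time} with counting (CPT) \cite{BGS}, only one direction has been available. Pago \cite{Pago} proved that if CPT distinguishes all graphs in a class, then the degree-$3$ \emph{extended polynomial calculus} over $\QQ$, written $\EPC_3$, refutes the isomorphism axioms $\Piso(G,H)$ of all non-isomorphic pairs from the class in polynomial size. His extension variables stand only for products $XY$ and averaged sums $\frac1r\sum_{i=1}^{r^2}X_i$. We call such extension axioms \emph{restricted}. He also observed that his extension axioms are closed under $\Aut(G)\times\Aut(H)$. Dawar, Gr\"adel, Kullmann and Pago \cite{DGKP} used this to carry the simulation over to the symmetric Ideal Proof System.

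Two questions are raised in \cite{Pago}. Does the simulation have a converse, perhaps for a symmetry-invariant fragment? And can one prove super-polynomial lower bounds for the target system, or for a symmetric version of it? The aim behind the second question was to separate CPT from $\ptime$. This separation has since been achieved in a preprint by OpenAI \cite{OpenAI}, by an argument that does not involve proof systems.

We answer the first question, and the second one for symmetric proofs. In the \emph{choiceless} fragment of EPC (Definition~\ref{def:fragments}), the variables are the vertices of a graph which grows during the proof. A product or sum may be abbreviated only together with all others that the $2$-dimensional Weisfeiler Leman colouring of this graph cannot tell from it. Our main result is that this fragment has exactly the distinguishing power of CPT.

\begin{theorem}\label{thm:main}
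For every class $\Kk$ of graphs and every fixed $d\ge3$, the following are equivalent.
\begin{enumerate}[(a)]
\item $\CPT$ distinguishes all graphs in $\Kk$.
\item Choiceless $\EPC_3$ distinguishes all graphs in $\Kk$ with refutations that have polynomial size and bit-complexity and use only restricted extension axioms.
\item Choiceless $\EPC_d$ distinguishes all graphs in $\Kk$ with refutations that have polynomially many variables, and arbitrary length and coefficients.
\end{enumerate}
\end{theorem}

The implication from (a) to (b) contains the main theorem of \cite{Pago} and its symmetric version. Both translations have polynomial overhead for every individual pair of graphs (Lemmas~\ref{lem:forward} and~\ref{lem:converse}), so the equivalence also holds for super-polynomial resources. The degree $3$ cannot be lowered (Section~\ref{sec:discussion}).

Call a refutation of $\Piso(G,H)$ \emph{symmetric} if its extension axioms are closed under $\Aut(G)\times\Aut(H)$. Choiceless refutations are symmetric. Our second result shows that the target system of Theorem~\ref{thm:main} is exponentially weaker than that of \cite{Pago}. To our knowledge, it is the first super-polynomial lower bound for symmetric $\EPC_3$ on graph isomorphism.

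\begin{theorem}\label{thm:lower}
For infinitely many $n$ there are $n$-vertex graphs $G_n,H_n$ of bounded degree, each with a total preorder whose classes have bounded size, such that the following hold for all $d\geq3$. The implicit constants depend on neither $n$ nor $d$.
\begin{enumerate}[(a)]
\item A single isomorphism-invariant $\ptime$-property, the solvability of an associated linear system over $\FF$, holds for every $G_n$ and for no $H_n$.
\item Every symmetric $\EPC_d$-refutation of $\Piso(G_n,H_n)$ has $2^{\Omega(n/d)}$ variables.
\item There is a symmetric $\EPC_d$-refutation of size $2^{O(n/d)}\cdot n^{O(1)}$.
\item There is an $\EPC_3$-refutation of size $n^{O(1)}$ with restricted extension axioms.
\end{enumerate}
\end{theorem}

The two theorems together determine the choiceless complexity of these graphs.

\begin{theorem}\label{thm:cpt}
For every fixed $k$, a $\CPT$-program with $k$ variables that distinguishes $G_n$ from $H_n$ needs time or space $2^{\Omega(n)}$, even if it may depend on $n$. For some fixed $k$, time and space $2^{O(n)}$ suffice. In particular, $\CPT$ cannot define the solvability of linear systems over $\FF$, and the converse of the main theorem of \cite{Pago} is false.
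\end{theorem}

The separation in \cite{OpenAI} is stated for polynomial resource bounds. It uses linear systems over $\mathbb F_3$ built on three-dimensional grids. Theorem~\ref{thm:cpt} gives an exponent that is linear in the number of vertices, and this is the best possible for graphs of bounded colour class size.

We build on several earlier ideas. The encoding of new vertices by products and averaged sums is from \cite{Pago}. Our two construction steps are modelled on Deep Weisfeiler Leman \cite{GSW}. The invariance of the bounded-degree polynomial calculus under counting logic was shown in \cite{GGPP}. An essential idea of the lower bound is due to \cite{OpenAI}: the graphs of Cai, F\"urer and Immerman \cite{CFI} are given a non-abelian symmetry group whose commutators are face boundaries, and an alternating form then constrains the subgroups of small index. Lemma~\ref{lem:index} and the linear system in Theorem~\ref{thm:lower}(a) are $\FF$-versions of arguments from there. Our sign rule for parity constraints is that of \cite{BGIP,Grigoriev}, and high-dimensional expanders were used for degree lower bounds in \cite{DFHT}. The new ingredients are the choiceless fragment with its converse simulation, and a way to evaluate symmetric extension variables in low degree over a cosystolic expander. This evaluation takes the place of the pebble games and the analysis of hereditarily finite sets in earlier CPT lower bounds.

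\section{Preliminaries}

Structures are finite, non-empty and relational. As in \cite{Pago}, a \emph{graph} is a structure with binary relations. We compare only graphs with $|G|=|H|=n\geq2$, since all other pairs are trivial for the formalisms considered here.

\medskip\noindent\textbf{Counting logic.}
$\Cc^k$ is first-order logic with $k$ variables and counting quantifiers $\exists^{\ge j}$, and $A\equiv_k B$ means that $A$ and $B$ satisfy the same $\Cc^k$-sentences. Unless stated otherwise, \emph{definable} and \emph{type} refer to $\Cc^3$. Formulas may depend on the finitely many structures under consideration. We use the following standard facts (see \cite{CFI,Otto}).
\begin{itemize}
\item Each $\Cc^k$-type is defined by one formula. The types of pairs in a graph are the colour classes of its stable $2$-dimensional Weisfeiler Leman colouring.
\item Definable binary relations are closed under Boolean operations, converse and composition, and hence under transitive closure.
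\item If $\bar x\bar z$ has at most $k$ entries and $\phi\in\Cc^k$, then the number of $\bar z$ with $\phi(\bar x,\bar z)$ is determined by the $\Cc^k$-type of $\bar x$.
\end{itemize}

\noindent\textbf{Cosystolic expanders.}
Let $(V,E,F)$ be a two-dimensional simplicial complex with vertices $V$, edges $E$ and triangles $F$. We identify sets with vectors over $\FF$. For $U\subseteq V$, let $\delta U$ be the set of edges with exactly one end in $U$. For $T\subseteq E$, let $\delta T$ be the set of triangles with an odd number of edges in $T$. Then $\delta\delta U=\emptyset$.

\begin{theorem}[Kaufman, Kazhdan and Lubotzky \cite{KKL}; see also {\cite[Corollary 1.12]{EK}}]\label{thm:hdx}
There are $D\in\mathbb N$, $0<\epsilon\le1$ and complexes $(V,E,F)$ with arbitrarily large $m=|V|$ in which every vertex lies in between $1$ and $D$ edges, such that:
\begin{enumerate}[(X1)]
\item $|\delta U|\ge\epsilon\min(|U|,m-|U|)$ for every $U\subseteq V$.
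\item For every $T\subseteq E$ there is $T'\subseteq E$ with $\delta T'=\delta T$ and $|T'|\le|\delta T|/\epsilon$.
\item Every $C\subseteq E$ with $\delta C=\emptyset$ and $|C|<\epsilon m$ equals $\delta U$ for some $U\subseteq V$.
\end{enumerate}
\end{theorem}

In \cite{EK} this is stated with weighted norms. The complexes are connected, pure and of bounded degree, so these norms agree with $|\cdot|/m$ up to constant factors.

\section{Choiceless Polynomial Time}

We use the presentation of CPT by iterated interpretations \cite{GPSK}, which is one of the equivalent presentations listed in \cite{Pago}. A \emph{program} consists of an initial interpretation, a step interpretation, a halting sentence and an output sentence. All are written in first-order logic with the H\"artig (equicardinality) quantifier. An interpretation defines a new structure on equivalence classes of tuples. The program applies the initial interpretation to its input and then iterates the step interpretation. It \emph{accepts within bound $s$} if it reaches, in at most $s$ stages of size at most $s$, a first halting stage, and that stage satisfies the output sentence. A CPT-sentence is a program with a polynomial bound.

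\begin{definition}[\cite{Pago}]\label{def:cpt}
$\CPT$ \emph{distinguishes all graphs in $\Kk$} if there are a polynomial $p$ and a constant $k$ such that, for all non-isomorphic $G,H\in\Kk$, some program with at most $k$ variables accepts exactly one of $G,H$ within bound $p(n)$.
\end{definition}

Since the program may depend on the pair, it matters that the bound covers all intermediate objects. The presentation by interpretations ensures this. We now reduce programs to two elementary steps.

\begin{definition}[Constructions]\label{def:steps}
Let $\phi(x,y)\in\Cc^3$ and let $A$ be a graph.
\begin{itemize}
\item The \emph{pair step} for $\phi$ adds a new element $p$ for every pair $(a,b)$ satisfying $\phi$. Two fresh relations $\Lft$ and $\Rgt$ contain the pairs $(a,p)$ and $(b,p)$, respectively.
\item The \emph{class step} for $\phi$ adds a new element $c$ for every class of $\phi$, provided that $\phi$ defines an equivalence relation on a subset of $A$. Otherwise it adds no element. A fresh relation $\Mem$ contains $(a,c)$ for all members $a$ of the class.
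\end{itemize}
A \emph{construction} is a sequence of steps. The original elements form \emph{layer} $0$, and those added by step $j$ form layer $j$. A construction \emph{separates} $G$ and $H$ if it turns them into graphs $G'\not\equiv_3H'$. The least possible value of $\max(|G'|,|H'|)$ is $\cost(G,H)$.
\end{definition}

Layers are definable, so formulas can be relativised to them. A step adds equally many elements to $\equiv_3$-equivalent graphs. We may therefore \emph{truncate} a separating construction at the first stage at which equivalence fails, and then corresponding layers have equal size. In particular, to bound $\cost(G,H)$ it suffices to bound one of $|G'|$ and $|H'|$. Steps that add nothing can be dropped.

For a definable set $U$ and $k\geq3$, a sequence of $k-1$ pair steps creates layers $U^2,\dots,U^k$. Call $R\subseteq U^r$ with $r\le k$ \emph{coded} if the set of tuples whose first $r$ entries lie in $R$ is a definable subset of the layer $U^k$.

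\begin{lemma}\label{lem:tuples}
Definable binary relations on $U$ are coded. Every relation defined on $U$ by a $\Cc^k$-formula from coded relations is coded. The translation of formulas does not depend on the graph.
\end{lemma}
\begin{proof}
The projections $\pi_i\colon U^k\to U$ are compositions of the fresh relations and their converses. So they are definable, and so is $\pi_i(x)=\pi_j(y)$. This gives the first claim. An atom $R(x_{i_1},\dots,x_{i_r})$ holds at the tuple $x$ if and only if some $y$ in the code of $R$ has $\pi_j(y)=\pi_{i_j}(x)$ for all $j\le r$. A quantifier on $x_i$ counts the tuples $y$ that agree with $x$ outside position $i$. Induction on the formula completes the proof.
\end{proof}

\begin{lemma}\label{lem:cost}
Let $s\ge n$. If a program with $k$ variables accepts exactly one of $G,H$ within bound $s$, then $\cost(G,H)\le s^{O(k)}$. Conversely, if $\cost(G,H)\le s$, then a program with $O(1)$ variables accepts exactly one of them within bound $O(s)$. Hence $\CPT$ distinguishes all graphs in $\Kk$ if and only if $\cost$ is polynomially bounded on the non-isomorphic pairs from $\Kk$.
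\end{lemma}
\begin{proof}
Assume $k\geq 3$ and that $G$ is accepted. On the finitely many structures involved, H\"artig quantifiers can be replaced by counting quantifiers. Some stage of the accepting run is not $\equiv_k$-equivalent to the corresponding stage for $H$, as otherwise $H$ would be accepted too.

We simulate the runs up to this stage. The current universe is kept as a definable set $U$ with coded relations. Let the next interpretation have dimension $\ell$. By Lemma~\ref{lem:tuples}, its formulas define coded relations. Relate two elements of $U^k$ if their first $\ell$ entries lie in the domain of the interpretation and represent the same element. This relation is definable, and a class step for it creates the next universe $U'$. Now build $U'^k$. The relation ``the $j$-th block of $\ell$ entries of $z\in U^k$ represents $\pi_j(x)$'', for $x\in U'^k$, is a composition of definable relations. So one quantifier over $z$ codes each new relation. Every stage adds $O(ks^k)$ elements on the side of $G$. At the last stage, Lemma~\ref{lem:tuples} turns a distinguishing $\Cc^k$-sentence into a $\Cc^3$-sentence.

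For the converse, take a separating construction with at most $s$ steps. Each step is a four-dimensional interpretation: a tuple with $x_3=x_4$ represents the old element $x_1$, and a tuple with $x_3\ne x_4$ represents the new element given by $(x_1,x_2)$. The program keeps a stage counter in flag predicates. It first creates $s$ auxiliary elements, each marked by its own predicate. It then executes the steps on the unmarked part and evaluates the separating sentence. A counting quantifier becomes a disjunction of H\"artig comparisons with the sets of the first $i$ marked elements. None of this needs more than a constant number of variables.
\end{proof}

\section{Fragments of the extended polynomial calculus}

Let $P$ be a set of polynomials over $\QQ$. A derivation in the \emph{polynomial calculus} \cite{CEI} starts from $P$ and the Boolean axioms $X^2-X$. It may form linear combinations of lines and multiply a line by a variable. A \emph{refutation} derives $1$. In $\PC_d$, all lines have degree at most $d$. An $\EPC_d$-refutation may also use a list of \emph{extension axioms} $Z-f_Z$ of degree at most $d$, where $Z$ is a fresh variable and $f_Z$ is a polynomial in earlier variables. There are no Boolean axioms for extension variables. The \emph{size} is the number of variables plus the number of occurrences of monomials in the lines and in all listed extension axioms, used or not.

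\begin{definition}[Symmetric and choiceless refutations]\label{def:fragments}\leavevmode
\begin{itemize}
\item Let a group $\Gamma$ act on the variables of $P$ and preserve $P$. A refutation is \emph{$\Gamma$-symmetric} if every $\gamma\in\Gamma$ extends to a permutation $\tilde\gamma$ of all variables such that $\tilde\gamma(f_Z)=f_{\tilde\gamma Z}$ for all extension variables $Z$.
\item Let $\XX$ be a graph whose vertices are the variables of $P$. A refutation is \emph{choiceless over $\XX$} if its extension variables are the elements added by a construction applied to $\XX$. The element $Z$ for a pair $(X,Y)$ has $f_Z=XY$. The element $Z$ for a class $S$ has $f_Z=q\sum_{X\in S}X$, where $q\in\QQ$ depends only on the step.
\end{itemize}
\end{definition}

Neither notion restricts the lines of the derivation. A step can be specified by a set of Weisfeiler Leman colours, so it can be checked in polynomial time. Automorphisms of $\XX$ extend through every step. Hence a choiceless refutation is $\Gamma$-symmetric for each $\Gamma\le\Aut(\XX)$ that preserves $P$.

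\section{Applying the calculus to graph isomorphism}

The system $\Piso(G,H)$ of \cite{BG,Pago} has variables $X_{uw}$ for $u\in G$ and $w\in H$. Its axioms are
\begin{align*}
&\textstyle\sum_{w}X_{uw}-1 &&\text{for all $u\in G$} &&\text{(row axioms),}\\
&\textstyle\sum_{u}X_{uw}-1 &&\text{for all $w\in H$} &&\text{(column axioms),}\\
&X_{uw}X_{u'w'} &&\text{if $(u,u')$ and $(w,w')$ differ in atomic type} &&\text{(conflict axioms).}
\end{align*}
A calculus \emph{distinguishes} $G$ and $H$ if it refutes this system. In \cite{Pago}, variables for vertices of different colours are omitted. Here they are derivably zero, which makes no difference.

Let $G\otimes H$ be the following graph on the variables. For each relation symbol $R$, and also for the equality relation $\Eq$, it has the relations
\[
R^1=\{(X_{uw},X_{u'w'}) : (u,u')\in R(G)\},\qquad R^2=\{(X_{uw},X_{u'w'}) : (w,w')\in R(H)\}.
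\]
For $\Piso(G,H)$, \emph{choiceless} means choiceless over $G\otimes H$, and \emph{symmetric} refers to $\Aut(G)\times\Aut(H)$. Thus choiceless refutations are symmetric.

The next lemma is essentially due to Berkholz and Grohe \cite{BG}. We include a proof to make the size bound explicit.

\begin{lemma}\label{lem:bg}
Let $A,B$ be graphs of size at most $s$. The following have $\PC_3$-derivations from $\Piso(A,B)$ that have size $s^{O(1)}$, use coefficients of $O(\log s)$ bits, and use no Boolean axioms: $X_{uw}$, if $u$ and $w$ differ in type; $X_{uw}X_{u'w'}$, if $(u,u')$ and $(w,w')$ differ in type; and $1$, if $A\not\equiv_3B$.
\end{lemma}
\begin{proof}
Multiplying the row axiom of $u$ by $X_{uw}$ and cancelling conflict axioms gives $X_{uw}^2-X_{uw}$. So the Boolean axioms are derivable.

Let $\pi$ be a list of at most two pairs from $A\times B$, and let $X_\pi$ be the product of the corresponding variables. We use induction on the least quantifier rank of a formula on which the two sides of $\pi$ disagree. In rank $0$, either $X_\pi$ or its square is a conflict axiom. Otherwise the formula may be taken to be $\exists^{\ge j}z\,\psi$. Its sets of witnesses $I\subseteq A$ and $J\subseteq B$ have different sizes. The row axioms for $I$ minus the column axioms for $J$ sum to
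\[
\sum_{v\in I,\,x\notin J}X_{vx}-\sum_{v\notin I,\,x\in J}X_{vx}+|J|-|I|.
\]
Multiply this by $X_\pi$. As the vocabulary is binary, $\psi$ is a Boolean combination of formulas with at most two free variables. So each monomial $X_\pi X_{vx}$ that occurs is a multiple of a monomial derived by induction. Cancel these monomials and divide by $|J|-|I|$ to obtain $X_\pi$. There are $O(s^4)$ lists $\pi$, and each is treated once.
\end{proof}

\section{The exponential cost of choiceless computation}

We first deduce Theorem~\ref{thm:cpt} from Theorem~\ref{thm:lower} and from the quantitative form of the simulation, which is Lemma~\ref{lem:forward} below.

By that lemma, $\Piso(G_n,H_n)$ has a choiceless, and hence symmetric, $\EPC_3$-refutation with at most $\cost(G_n,H_n)^2$ variables. Theorem~\ref{thm:lower}(b) gives $\cost(G_n,H_n)\geq2^{\Omega(n)}$.

For the upper bound, let $b$ bound the size of the preorder classes, which are definable. Fix an enumeration of $G_n$. With $n-1$ pair steps, build all $n$-tuples whose $i$-th entry lies in the class that has the same position in the preorder as the class of the $i$-th vertex of $G_n$. This adds at most $nb^n$ elements. All projections are definable, so a $\Cc^3$-sentence can state that some tuple enumerates a copy of $G_n$. Hence $\cost(G_n,H_n)\leq 2^{O(n)}$.

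Lemma~\ref{lem:cost} translates both bounds to programs. The last sentence of Theorem~\ref{thm:cpt} follows from parts (a) and (d) of Theorem~\ref{thm:lower}, applied to the class of all $G_n$ and $H_n$. \qed

\section{Choiceless refutations and CPT -- Proof of Theorem \ref{thm:main}}

The theorem rests on two lemmas, one for each direction.

\begin{lemma}\label{lem:forward}
If $\cost(G,H)\le s$, then $\Piso(G,H)$ has a choiceless $\EPC_3$-refutation with at most $s^2$ variables, size $s^{O(1)}$, coefficients of $O(\log s)$ bits, and only restricted extension axioms.
\end{lemma}

\begin{lemma}\label{lem:converse}
If $\Piso(G,H)$ has a choiceless $\EPC_d$-refutation with $s$ variables, where $d\geq 3$, then $\cost(G,H)\le s^{O(d)}$.
\end{lemma}

Together with Lemma~\ref{lem:cost}, the first gives (a)$\Rightarrow$(b) and the second gives (c)$\Rightarrow$(a). The implication (b)$\Rightarrow$(c) is trivial. It remains to prove the two lemmas.

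\subsection{From constructions to refutations}

\begin{proof}[Proof of Lemma~\ref{lem:forward}]
\textbf{Normalising the construction.}
Call a step \emph{homogeneous} if, in both graphs, the first entries of the pairs satisfying $\phi$ lie in one common layer, the same is true of the second entries, and, in the case of a class step, all classes have one common size $r$.

Every step can be split into homogeneous steps without changing the number of elements. Let $\theta_1,\theta_2,\dots$ be the types of elements realised before the step. Split a pair step according to the types of the two entries. For a class step, let the $j$-th new step restrict $\phi$ to those elements of type $\theta_j$ whose class contains no element of an earlier type. Each class is thereby replaced by its part of least type, and that type determines the size of the part. All these formulas are relativised to the universe before the split step. The relations of the original step are definable from the new ones, so later formulas can be rewritten.

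After splitting, truncate and drop empty steps. We obtain stages $G_i,H_i$ for $0\le i\le t\le s$, with $G_t\not\equiv_3H_t$. Layer $j$ has the same size $n_j>0$ on both sides.

\medskip\noindent\textbf{The invariant.}
We define a construction on $G\otimes H$ whose $i$-th stage $\XX_i$ consists of one variable $X_{uw}$ for all $u\in G_i$ and $w\in H_i$ in the same layer. For elements of different layers, $X_{uw}$ denotes the polynomial $0$. We maintain:
\begin{enumerate}[({I}1)]
\item For every relation $R$ of stage $i$, including $\Eq$, the relations $R^1$ and $R^2$ are definable in $\XX_i$.
\item All axioms of $\Piso(G_i,H_i)$ have been derived.
\end{enumerate}
Both hold for $i=0$. Substituting $0$ for variables preserves derivations, so by (I2) we may use Lemma~\ref{lem:bg} for $G_i$ and $H_i$.

By (I1), every $\Cc^3$-formula $\phi$ has translations $\phi^1$ and $\phi^2$ over $\XX_i$, which evaluate $\phi$ on the first indices in $G_i$ and on the second indices in $H_i$. To translate a counting quantifier, note that an element of layer $j$ is the first (or second) index of exactly $n_j$ variables. So the number of witnesses is a function of the numbers of witnessing variables in the individual layers.

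If step $i+1$ is a pair step or a class step for $\phi$, apply the same kind of step for $\phi^1\wedge\phi^2$ to $\XX_i$. By homogeneity, this creates exactly one variable for each pair of new elements:
\begin{align*}
X_{pq}&=X_{u_1w_1}X_{u_2w_2} &&\text{for new pairs $p=(u_1,u_2)$ and $q=(w_1,w_2)$,}\\
X_{CC'}&=\frac1r\sum_{u\in C,\,w\in C'}X_{uw} &&\text{for new classes $C\subseteq G_i$ and $C'\subseteq H_i$.}
\end{align*}
These axioms are restricted. To check (I1), let $N$ be one of $\Lft,\Rgt,\Mem$, taken as a fresh relation of $\XX_{i+1}$. Then $N^1$ is the composition $\Eq^1\circ N$. On the new layer, $\Eq^1$ is the intersection of the relations $N^{-1}\circ\Eq^1\circ N$ over the fresh $N$. Second indices are treated in the same way.

For (I2), the axioms on old variables are unchanged. We derive the new row and conflict axioms. Column axioms, and conflicts with the roles of the two graphs exchanged, are symmetric.

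\medskip\noindent\textbf{Case 1: pair step.}
The row axioms of $u_1$ and $u_2$ yield $\sum_{w_1,w_2}X_{u_1w_1}X_{u_2w_2}-1$. Lemma~\ref{lem:bg} cancels the terms for which $\phi(w_1,w_2)$ fails. The extension axioms turn the rest into the row axiom of $p$.

Suppose that $X_{pq}$ is in conflict with an old variable $X_{uw}$, say because $u=u_1$ and $w\ne w_1$. Then $X_{uw}X_{u_1w_1}$ is available. Multiply it by $X_{u_2w_2}$ and use the extension axiom, multiplied by $X_{uw}$, to get $X_{uw}X_{pq}$. A conflict between two new variables has the form $X_{pq}X_{pq'}$ with $q'=(w_1',w_2')\neq q$, say with $w'_1\ne w_1$. We have just derived $X_{pq}X_{u_1w_1'}$. Multiply it by $X_{u_2w_2'}$ and use the extension axiom of $X_{pq'}$.

\medskip\noindent\textbf{Case 2: class step.}
Average the row axioms of the elements $u\in C$. Lemma~\ref{lem:bg} cancels the variables $X_{uw}$ for which $w$ lies in no class. What remains is $\sum_{C'}X_{CC'}-1$, by the extension axioms.

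Suppose that $X_{CC'}$ is in conflict with an old variable $X_{uw}$, where $u\in C$ and $w\notin C'$. For all $u'\in C$ and $w'\in C'$, the formula $\phi$ holds for $(u,u')$ and fails for $(w,w')$. Lemma~\ref{lem:bg} gives all the products $X_{uw}X_{u'w'}$, and summing gives $X_{uw}X_{CC'}$. For $C''\neq C'$, summing these results over $u\in C$ and $w\in C''$ gives the remaining conflict axiom $X_{CC''}X_{CC'}$.

\medskip
All lines have degree at most $3$. At stage $t$, Lemma~\ref{lem:bg} derives $1$. There are $\sum_jn_j^2\le s^2$ variables and at most $s$ stages, each of size $s^{O(1)}$.
\end{proof}

\subsection{From refutations to constructions}

Fix a construction on $G\otimes H$ together with the coefficients of its class steps. For $B\in\{G,H\}$, let $\XX_B$ be the result of applying it to $G\otimes B$. Let $Q_B$ consist of $\Piso(G,B)$, its Boolean axioms and the resulting extension axioms. The following is a version of the invariance result in \cite{GGPP}.

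\begin{lemma}\label{lem:invariance}
If $\XX_G\equiv_{3d}\XX_H$, then $\PC_d$ refutes both $Q_G$ and $Q_H$, or neither.
\end{lemma}
\begin{proof}
On each side, let $I$ be the set of tuples of at most $d$ variables. Mapping a tuple to its product maps $\QQ^I$ onto the polynomials of degree at most $d$. Call an $I\times I$ matrix \emph{invariant} if its entry at $(\bar x,\bar y)$ depends only on the lengths of the tuples and the $\Cc^{3d}$-type of $\bar x\bar y$. Both sides realise the same types. So each invariant matrix on one side has a \emph{counterpart} on the other, with the same entries on the same types. This correspondence is a linear bijection that preserves the identity matrix and transposition. It also preserves products, because the number of $\bar z$ with prescribed types of $\bar x\bar z$ and $\bar z\bar y$ is determined by the type of $\bar x\bar y$.

Call two subspaces, one on each side, \emph{matched} if their orthogonal projections are counterparts. The projection onto the image of $M$ is a polynomial in the symmetric matrix $MM^{\mathsf T}$, and this polynomial depends only on the minimal polynomial of $MM^{\mathsf T}$. Hence the images of counterparts are matched. The sum of two subspaces is the image of the sum of their projections. So being matched is preserved by sums, by orthogonal complements, and therefore by intersections.

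For a subspace $W$, let $W^-$ consist of its vectors that are supported on tuples of length less than $d$. Let $W^+$ be spanned by the vectors obtained from $W^-$ by prefixing one variable to all tuples. If $\Pi$ projects onto $W^-$, then the projection onto $W^+$ has the entry $\Pi(\bar x,\bar y)$ at $(X\bar x,X\bar y)$ and is zero elsewhere. So $W\mapsto W^+$ also preserves being matched.

Let $W_0$ be spanned by the axioms in $Q_B$ and by all differences between a tuple and a permutation of it. Each axiom is indexed by one or two variables, and its coefficients can be read off the atomic types in $\XX_B$ in the same way on both sides. Thus $W_0$ is a sum of images of counterparts, one for each kind of axiom and each permutation. By induction, the spaces $W_{j+1}=W_j+W_j^+$ are matched for all $j$. These spaces stabilise at the preimage of the set of $\PC_d$-derivable polynomials. Finally, $1$ is derivable if and only if the projection onto this space has the diagonal entry $1$ at the empty tuple. This entry is the same on both sides.
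\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:converse}]
Take the construction of the given refutation, so that $\PC_d$ refutes $Q_H$. The system $Q_G$ has a common zero: take the identity isomorphism and evaluate the extension variables. By Lemma~\ref{lem:invariance}, $\XX_G\not\equiv_{3d}\XX_H$.

The key observation is that one construction produces $\XX_B$ from $B$ alone, since $G$ can be written into its formulas. A class step for the full relation adds a single element $c_1$. Pair steps add $c_{i+1}=(c_i,c_i)$ for $i<n$. Each $c_i$ is definable, and we identify it with the $i$-th vertex of $G$ in a fixed enumeration. One more pair step creates $\{c_1,\dots,c_n\}\times B$. The relations of $G\otimes B$ on this layer are definable by formulas that do not depend on $B$. Now run the given construction, relativised to this layer and the later ones, to obtain $\XX_B$. Finally, add the layers of tuples of length up to $3d$ over $\XX_B$. By Lemma~\ref{lem:tuples}, the whole construction separates $G$ and $H$. On input $H$ it produces at most $2n+s+3d\,s^{3d}$ elements, and $n^2\le s$.
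\end{proof}

\section{Bounds for symmetric refutations -- Proof of Theorem \ref{thm:lower}}

\subsection{The graphs and their symmetries}

Fix a complex from Theorem~\ref{thm:hdx}. A \emph{cell} is an element $c\in V\cup E$. Let $E(c)$ and $F(c)$ be the sets of edges and triangles containing $c$, so that $E(e)=\{e\}$. Define a graph $\Omega$ whose vertices are the triples
\[
u=(c,z,a),\qquad c\in V\cup E,\quad z\in\FF^{E(c)},\quad a\in\FF^{F(c)}.
\]
We write $z_e(u)$ for the entries of $z$. The triples with the same $c$ form the \emph{fibre} of $c$. For $v\in e$, each $u$ in the fibre of $v$ is adjacent to its restriction $u|_e$ in the fibre of $e$. A linear order of the cells, with $V$ before $E$, induces a total preorder whose classes are the fibres.

For $\chi\in\FF^V$, let $\Omega_\chi$ be obtained by keeping, in the fibre of each $v\in V$, only those $u$ with $\sum_{e\ni v}z_e(u)=\chi(v)$. From now on, $\chi$ is the indicator of one vertex, $G=\Omega_0$ and $H=\Omega_\chi$. Their fibres are denoted by $G_c$ and $H_c$. Both graphs have bounded degree, fibres of bounded size, and the same number $n=\Theta(m)$ of vertices. Without the coordinates $a$, they would be the graphs of \cite{CFI}, which CPT can distinguish over ordered base graphs \cite{DRR}.

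\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Given a graph with a total preorder, take an unknown $\xi_u\in\FF$ for each vertex. Require $\sum_{u\in C}\xi_u=1$ for each class $C$. For all classes $C\prec C'$ joined by an edge and all $u'\in C'$, require that $\xi_{u'}$ equals the sum of the $\xi_u$ over the neighbours $u\in C$ of $u'$.

In $G$, the indicator of the vertices $o_c=(c,0,0)$ is a solution. Suppose that $\xi$ is a solution in $H$, and put $\eta_e=\sum_{w\in H_e}\xi_wz_e(w)$. For $v\in e$, the equations give $\eta_e=\sum_{w\in H_v}\xi_wz_e(w)$. Hence $\sum_{e\ni v}\eta_e=\chi(v)$. Summing over $v$ gives $0=1$.
\end{proof}

For $\zeta\in\FF^E$, let $u+\zeta$ be obtained from $u$ by adding the restriction of $\zeta$ to $z$. This shift is an automorphism of $\Omega$. For $\Phi\in\FF^F$, let $(\partial\Phi)_e=\sum_{f\in F(e)}\Phi_f$. Let $\Gamma=(\FF^F)^3$ be the group with multiplication
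\[
(\alpha,\beta,\Phi)(\alpha',\beta',\Phi')=(\alpha+\alpha',\ \beta+\beta',\ \Phi+\Phi'+\beta\alpha'),
\]
where products of vectors are pointwise. It acts on $\Omega$ by
\[
(\alpha,\beta,\Phi)\colon\ (c,z,a)\ \longmapsto\ \bigl(c,\ z+\partial(\Phi+\beta a),\ a+\alpha\bigr),
\]
with all vectors restricted to $E(c)$ and $F(c)$. This is well defined because $F(e)\subseteq F(c)$ for $e\in E(c)$, and it commutes with restriction. It preserves $\sum_{e\ni v}z_e$, since every triangle at $v$ has two edges at $v$. So $\Gamma$ acts on $H$ by automorphisms, and on the variables by $X_{uw}\mapsto X_{u,\gamma w}$. The central element $\kappa_\Phi=(0,0,\Phi)$ acts as the shift by $\partial\Phi$. The commutator of $(\alpha,\beta,\Phi)$ and $(\alpha',\beta',\Phi')$ is $\kappa_{\beta\alpha'+\beta'\alpha}$.

\begin{lemma}[cf.\ \cite{OpenAI}]\label{lem:index}
Let $S\le\Gamma$ have index at most $s$. Let $\Lambda\subseteq F$ be such that $|\Lambda\cap\Phi|$ is even whenever $\kappa_\Phi\in S$. Then $|\Lambda|\le\log_2s$.
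\end{lemma}
\begin{proof}
The map $(\alpha,\beta,\Phi)\mapsto(\alpha|_\Lambda,\beta|_\Lambda)$ is a homomorphism onto $\FF^\Lambda\times\FF^\Lambda$. The image of $S$ has index at most $s$. Since $S$ contains the commutators of its elements, the non-degenerate form $\sum_{f\in\Lambda}(\beta_f\alpha'_f+\beta'_f\alpha_f)$ vanishes on this image. So the image has dimension at most $|\Lambda|$, and its index is at least $2^{|\Lambda|}$.
\end{proof}

\subsection{The lower bound}

Let $\Aa$ be the algebra of all functions $\FF^E\to\QQ$. It has the basis $y^T(\zeta)=(-1)^{|T\cap\zeta|}$ for $T\subseteq E$, and $y^Ty^{T'}=y^{T+T'}$. The \emph{weight} $\|g\|$ of $g\in\Aa$ is the largest $|T|$ in its expansion. Weight is subadditive under products. Let $\kappa_\Phi$ act on $\Aa$ by shifting the argument by $\partial\Phi$. This is an algebra automorphism, and
\begin{equation}\label{eq:character}
\kappa_\Phi\, y^T=(-1)^{|\Phi\cap\delta T|}\,y^T.
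\end{equation}

Put $\omega=\epsilon m/10$. Let $C\subseteq E$ satisfy $\delta C=\emptyset$ and $|C|\le2\omega$. By (X3) and (X1), we have $C=\delta U$ for some $U$ with $|U|\le m/5$. By (X1), only $\emptyset$ and $V$ have empty coboundary, so this $U$ is unique. Define
\[
\sgn(C)=(-1)^{\sum_{v\in U}\chi(v)}.
\]
If the sign is defined for $C$, $C'$ and $C+C'$, then the three vertex sets sum to a set with empty coboundary and size at most $3m/5$. That set is empty, so
\begin{equation}\label{eq:sign}
\sgn(C+C')=\sgn(C)\,\sgn(C').
\end{equation}

For every $T\subseteq E$, choose a smallest set $T^*$ with $\delta T^*=\delta T$, in such a way that $T^*$ depends only on $\delta T$. Then $|T^*|\le|T|$, and $|T^*|\le|\delta T|/\epsilon$ by (X2). On the functions of weight at most $\omega$, define a linear map $\rho$ by
\[
\rho(y^T)=\sgn(T+T^*)\,y^{T^*}.
\]

\begin{lemma}\label{lem:rho}
The map $\rho$ fixes $1$, does not increase weight, and commutes with every $\kappa_\Phi$. If $\|g\|+\|h\|\le\omega$, then $\rho(\rho(g)h)=\rho(gh)$. In particular, $\rho$ is idempotent.
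\end{lemma}
\begin{proof}
The first claims follow from $\emptyset^*=\emptyset$, from $|T^*|\le|T|$, and from \eqref{eq:character}. For the identity it suffices to take $g=y^T$ and $h=y^{T'}$. Put $T''=(T+T')^*=(T^*+T')^*$. The two sides are
\[
\sgn(T+T^*)\,\sgn(T^*+T'+T'')\,y^{T''}\qquad\text{and}\qquad \sgn(T+T'+T'')\,y^{T''}.
\]
All three arguments of $\sgn$ have empty coboundary and size at most $2\omega$, so \eqref{eq:sign} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
A symmetric refutation is in particular $\Gamma$-symmetric. Consider a $\Gamma$-symmetric $\EPC_d$-refutation with $s$ variables, and put $t=\max(D,\epsilon^{-1}\log_2s)$. We show that $dt>\omega$. This suffices. Indeed, it implies $\log_2s>\epsilon^2m/(10d)$ or $1>\epsilon m/(10Dd)$. As $\log_2 s\ge1$, both cases give $\log_2s=\Omega(n/d)$. So assume for a contradiction that $dt\le\omega$.

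\medskip\noindent\textbf{Evaluating the variables.}
We assign a function $\hat Z\in\Aa$ to every variable $Z$, and write $\hat p$ for the resulting value of a polynomial $p$. For original variables and extension variables, respectively, put
\[
\hat X_{uw}(\zeta)=\begin{cases}1&\text{if }w=u+\zeta,\\0&\text{otherwise,}\end{cases}
\qquad\qquad \hat Z=\rho\bigl(\hat f_Z\bigr).
\]
Let original variables have depth $0$. Let an extension variable $Z$ have the least positive depth that exceeds the depths of all variables in $f_Z$. The permutations $\tilde\gamma$ from Definition~\ref{def:fragments} preserve depth. We prove by induction on the depth that $\hat Z$ is defined and that
\begin{enumerate}[(i)]
\item the value of $\tilde\kappa Z$ is $\kappa\hat Z$, for every $\kappa=\kappa_\Phi$ and every extension $\tilde\kappa$ of it;
\item $\|\hat Z\|\le t$.
\end{enumerate}
For an original variable, (i) is immediate. Moreover, $\hat X_{uw}$ depends on at most $D$ coordinates of $\zeta$, which gives (ii).

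Now consider the extension variables of some positive depth. For each of them, $\|\hat f_Z\|\le dt\le\omega$ by induction, so $\hat Z$ is defined. Statement (i) follows from $f_{\tilde\kappa Z}=\tilde\kappa(f_Z)$, the induction hypothesis, and the fact that $\rho$ commutes with $\kappa$.

For (ii), the pairs $(\gamma,\tilde\gamma)$ form a group that projects onto $\Gamma$ and acts on the $s$ variables. The stabiliser of $Z$ has index at most $s$ in it. Hence the image $S$ of this stabiliser has index at most $s$ in $\Gamma$. By (i), every $\kappa_\Phi\in S$ fixes $\hat Z$. Let $y^T$ occur in $\hat Z$. By \eqref{eq:character}, $|\Phi\cap\delta T|$ is even for all $\kappa_\Phi\in S$. Lemma~\ref{lem:index} gives $|\delta T|\le\log_2s$. Since $\hat Z$ lies in the image of $\rho$, we have $T=T^*$. Thus $|T|\le\epsilon^{-1}\log_2s\le t$, which proves (ii).

\medskip\noindent\textbf{Evaluating the lines.}
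By (ii), $\rho(\hat p)$ is defined for every polynomial $p$ of degree at most $d$. We claim that it is $0$ for every line $p$.

The Boolean axioms evaluate to $0$ in $\Aa$. So do the conflict axioms, because shifts are automorphisms of $\Omega$, and $G$ and $H$ are induced substructures of $\Omega$. The row and column axioms for the fibre of an edge also evaluate to $0$. For the fibre of a vertex $v$, the sum in a row or column axiom is the indicator function of $\sum_{e\ni v}\zeta_e=\chi(v)$, that is,
\[
\tfrac12\bigl(1+(-1)^{\chi(v)}y^{\delta\{v\}}\bigr).
\]
We have $D\le\omega$, and hence $m\geq10$. Therefore $\rho(y^{\delta\{v\}})=\sgn(\delta\{v\})=(-1)^{\chi(v)}$, and $\rho$ maps the indicator function to $1$, as required. For an extension axiom, $\rho(\hat Z-\hat f_Z)=0$ because $\rho$ is idempotent.

Linear combinations preserve the claim. If $Zp$ is derived from $p$, then $\|\hat p\|+\|\hat Z\|\le(d-1)t+t\le\omega$. Lemma~\ref{lem:rho} gives $\rho(\hat p\hat Z)=\rho(\rho(\hat p)\hat Z)=0$. This proves the claim. It contradicts $\rho(1)=1$.
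\end{proof}

\subsection{The upper bounds}

We write $g=h$ for the line $g-h$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
By Lemma~\ref{lem:bg}, all variables $X_{uw}$ with $u,w$ in fibres of different cells are derivably zero. For $e\in E$, introduce
\[
Y_e=\sum_{w\in H_e}(-1)^{z_e(w)}X_{o_ew}.
\]
Let $c=e$ or $c\in e$, and let $w\in H_c$. For $w'\in H_e$, the product $X_{o_cw}X_{o_ew'}$ is a conflict axiom unless $w'=w|_e$. Together with the row axiom of $o_e$, this gives in degree $2$
\begin{equation}\label{eq:local}
X_{o_cw}Y_e=(-1)^{z_e(w)}X_{o_cw}.
\end{equation}
Taking $c=e$ and summing over $w$ with signs gives $Y_e^2=1$.

Order $E$ and partition it into $d-2$ blocks $B_j$ of size $O(n/d+1)$. For a subset $T$ of a block, let $Y_\emptyset=1$ and $Y_{\{e\}}=Y_e$. For $|T|\geq2$ and $g=\max T$, let $Y_T$ be an extension variable for $Y_{T-g}Y_g$. We introduce these variables only when they are needed.

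For $e$ in the same block as $T$, we derive $Y_TY_e=Y_{T+e}$ in degree $3$, by induction on $|T|$. If $T$ is empty or $e>\max T$, this holds by definition. Otherwise let $g=\max T$. If $e=g$, use $Y_g^2=1$. If $e<g$, use
\[
Y_TY_e=Y_{T-g}Y_eY_g=Y_{(T-g)+e}Y_g=Y_{T+e}.
\]
This derivation has size $O(n)$ and involves only initial segments of $T$ and $T+e$.

For arbitrary $T\subseteq E$, let $M_T$ be the monomial $\prod_jY_{T\cap B_j}$, of degree at most $d-2$. We obtain $M_TY_e=M_{T+e}$. For $v\in e$ and $w\in H_v$, equation \eqref{eq:local} then gives, in degree at most $d$,
\[
X_{o_vw}M_{T+e}=(-1)^{z_e(w)}X_{o_vw}M_T.
\]
Apply this successively to all edges at $v$ and sum over $w\in H_v$. The result is $M_{T+\delta\{v\}}=(-1)^{\chi(v)}M_T$. Start with $T=\emptyset$ and process all vertices. Every edge is added twice, so we arrive at $1=-1$. This refutation has size $n^{O(1)}$.

It remains to make it symmetric. Each extension variable belongs to one block $B_j$. It is defined from earlier variables of that block and from the $X_{uw}$ with $u\in G_e$, $w\in H_e$ and $e\in B_j$. Automorphisms preserve every fibre. So $\Aut(G)\times\Aut(H)$ induces a group $\Delta_j$ of order $2^{O(|B_j|)}$ on these original variables. For each $\lambda\in\Delta_j$, add a copy $Z^\lambda$ of every extension variable $Z$ of the block, with $Z^{\mathrm{id}}=Z$. Its axiom is obtained by applying $\lambda$ to the original variables and replacing each extension variable by its $\lambda$-copy. Then $Z^\lambda\mapsto Z^{\gamma\lambda}$ is the required extension of $\gamma$. The size grows by a factor $2^{O(n/d+1)}$.
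\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(d)]
Take the above refutation for $d=3$, before symmetrisation. We have to make its extension axioms restricted.

Restricted axioms can express addition. Let $O$ abbreviate a conflict axiom, so that $O=0$ is derivable. Put $U=\frac12(X+Y+O+O)$ and $U'=\frac12(U+U+U+U)$. Then $U'=X+Y$ is derivable. Repeated summands can be replaced by copies, which are averaged sums with $r=1$.

Now represent every extension variable $Z$ as $Z^+-Z^-$. Let $Y_e^+$ and $Y_e^-$ be the sums of the variables that occur in $Y_e$ with positive and negative sign. For $Z=AB$, put
\[
Z^+=A^+B^++A^-B^-,\qquad Z^-=A^+B^-+A^-B^+.
\]
These definitions need only products and additions. Substitute $Z^+-Z^-$ for $Z$ throughout the refutation. This preserves the degree and increases the size by a constant factor. The substituted extension axioms are derivable in degree $2$.
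\end{proof}

\section{Discussion and future work}\label{sec:discussion}

On graph isomorphism, choiceless $\EPC_d$ has the same power as CPT for every fixed $d\ge3$, up to polynomial overhead. It is contained in symmetric $\EPC_d$, which can be exponentially weaker than $\EPC_3$ with restricted extension axioms. The last proof also shows that restricted axioms can express subtraction, so they are not monotone in the way suggested in \cite{Pago}.

\paragraph*{The role of the degree.}
Theorem~\ref{thm:main} fails for $d=2$, because extension axioms are useless in that degree. Suppose that $\PC_2$ does not refute $P$. Let $W$ be the space of polynomials of degree at most $2$ in the original variables, modulo the derivable ones. Let $W_1\subseteq W$ be the image of the polynomials of degree at most $1$. Multiplication induces a symmetric bilinear map $W_1\times W_1\to W$. Extend it to a commutative, possibly non-associative, bilinear product on $W$ with unit $1\ne0$. Evaluate each extension variable in $W$ by its axiom. Monomials of degree two do not need associativity, so every line of an $\EPC_2$-derivation evaluates to $0$. Thus $\EPC_2$ refutes no more than $\PC_2$, which fails on graphs that CPT distinguishes \cite{BG,DRR}.

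\paragraph*{Sums of squares.}
The lower bound also excludes derivations of $1+\sum_iq_i^2$ with $\deg q_i\le d/2$. By Lemma~\ref{lem:rho}, the constant coefficient of $\rho(\hat q^{\,2})$ is the sum of the squared coefficients of $\rho(\hat q)$. So $\rho$ does not map the value of such a polynomial to $0$.

\paragraph*{Open problems.}
We prove no lower bound for unrestricted $\EPC_3$, and by Theorem~\ref{thm:lower}(d) our graphs cannot give one. Our argument does not cover the symmetric Ideal Proof System of \cite{DGKP} either, since that system accepts polynomial identities without a derivation of bounded degree. Finally, we do not know whether choiceless $\EPC_3$ is strictly weaker than symmetric $\EPC_3$. On rigid graphs, symmetry is no restriction at all, while Theorem~\ref{thm:main} still applies. A lower bound for choiceless refutations on rigid graphs would therefore need a replacement for the group $\Gamma$.

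\end{document}
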